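\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathrm{Ham}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Isometric flats in toric domains]{Isometric flats for the Lagrangian Hofer distance in toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be the Hamiltonian orbit of the real part of a toric domain in $\R^{2n}$. We prove that $C^\infty([0,1])$ embeds isometrically into $\L$, equipped with the Lagrangian Hofer distance, for every convex toric domain, for every star-shaped toric domain whose moment region is strictly convex at one point, and for every smooth star-shaped toric domain in $\R^4$. In the ball we also compute the growth rate of the distance along every toric flow.
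\end{abstract}

\maketitle

\section{Introduction}

For a symplectic manifold $X$, write $\Ham(X)$ for the group of time-one maps $\phi^1_H$ of Hamiltonians $H\in C^\infty_c([0,1]\times X)$. Hofer's norm $\Vert\phi\Vert$ is the infimum of $\int_0^1\osc H_t\,dt$ over all $H$ with $\phi^1_H=\phi$, where $\osc=\sup-\inf$.

Let $m:\C^n\to\R^n_{\geq0}$ be the moment map $m(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. In this paper a \emph{toric domain} is a bounded star-shaped domain of the form
$$X=m^{-1}(\Omega),\qquad \Omega=\{x\in\R^n_{\geq0}: g(x)<1\},$$
where $g$ is continuous, homogeneous of degree one, and positive away from the origin. We put $L_0=X\cap\R^n$ and $\L=\{\phi(L_0):\phi\in\Ham(X)\}$. The Lagrangian Hofer distance on $\L$ is
$$d(L_1,L_2)=\inf\{\Vert\phi\Vert:\phi\in\Ham(X),\ \phi(L_1)=L_2\}.$$

Khanevsky \cite{Kh} showed that $\L$ has infinite diameter when $X$ is a disc. Seyfaddini \cite{Sey} extended this to balls of every dimension, and found a quasi-isometric copy of $C^\infty_c((0,1))$ in $\L$. Masatani \cite{Mas} adapted that argument to a family of Lagrangians in the bidisc. Large-scale results for other Lagrangians can be found in \cite{Ush,Zap13,Tri,Zap25}; these include isometric flats in certain aspherical manifolds \cite{Zap13}. Very recently, Polterovich and Shelukhin \cite{PS26} proved that the space of equators in $S^2$ is unbounded. Gong \cite{Gon} proved unboundedness for Lagrangians with non-zero wrapped Floer cohomology, a condition which fails in our setting, and asked how to extend the theorem of Khanevsky and Seyfaddini to other Lagrangians. To our knowledge, even the unboundedness of $\L$ was unknown for a general ellipsoid.

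A point $x^*\in\{g=1\}$ with positive coordinates will be called \emph{locally exposed} if some linear function on $\overline\Omega$ has a strict local maximum at $x^*$. The following is our main theorem.

\begin{theo}\label{theo_main}
Let $X$ be a toric domain which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\Omega$ is convex;
\item[(b)] $\Omega$ has a locally exposed point;
\item[(c)] $n=2$ and $g$ is of class $C^2$ on the open quadrant.
\end{enumerate}
Then there are maps $\Psi:C^\infty_c((0,1))\to\L$ and $\Phi:C^\infty([0,1])\to\L$ such that
$$d(\Psi(u),\Psi(u'))=\osc(u-u'),\qquad d(\Phi(u),\Phi(u'))=\Vert u-u'\Vert_\infty .$$
Moreover, for some $\rho>1$, the same is true for the orbit of $U\cap\R^n$ in every open set $U$, toric or not, with $\rho^{-1}X\subset U\subset\rho X$.
\end{theo}

Case (a) contains all balls, polydiscs, and ellipsoids $\{\sum\pi|z_j|^2/A_j<1\}$. Case (c) contains all smooth concave toric domains in $\R^4$. By the Banach--Mazur theorem, used in the same way in \cite{PS23}, the completion of $\L$ contains an isometric copy of every separable metric space.

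For balls and polydiscs we can say exactly which toric flows produce flats. We identify $f\in C^\infty_c(\Omega)$ with the Hamiltonian $f\circ m$, and we write $B^{2n}(A)=\{\pi|z|^2<A\}$.

\begin{theo}\label{theo_ball}
Let $X=B^{2n_1}(A_1)\times\dots\times B^{2n_k}(A_k)$. Let $I\subset\Omega$ consist of the points for which, for every $i$, the $n_i$ coordinates of the $i$-th factor have a common value $a_i\geq A_i/(n_i+1)$. Then for every $f\in C^\infty_c(\Omega)$,
$$\inf_{t>0}\frac{d(L_0,\phi^t_f(L_0))}{t}=\lim_{t\to\infty}\frac{d(L_0,\phi^t_f(L_0))}{t}=\osc_I f .$$
If $f$ vanishes near $I$, then $\{\phi^t_f(L_0)\}_{t\in\R}$ is bounded.
\end{theo}

In $B^{2n}(1)$, consider the map $u\mapsto\phi^1_{u(\pi|z|^2)}(L_0)$ of \cite{Sey}. Theorem \ref{theo_ball} shows that it is an isometric embedding of $(C^\infty_c((\frac n{n+1},1)),\osc)$. (The upper bound in \cite{Sey} should therefore be read with the oscillation norm, as it is in \cite{Mas}.) It also shows that the threshold $\frac n{n+1}$ is sharp: on a larger interval the map is not even a quasi-isometric embedding. For the ball itself, the lower bound can also be extracted from Seyfaddini's quasimorphisms by iteration. Those quasimorphisms come from embeddings into $\C P^n$ whose image contains the Clifford torus, and Theorem \ref{theo_main} requires a different invariant.

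\begin{remark*}
We do not know whether Theorem \ref{theo_main} holds for all toric domains. The main case left open is that of strictly concave domains with $n\geq3$. General non-toric convex domains are also not covered.
\end{remark*}

\section{Proofs of Theorems \ref{theo_main} and \ref{theo_ball}}

On $\C^N$ we use coordinates $z_j=q_j+\sqrt{-1}\,p_j$ and the primitive $\lambda=\frac12\sum(q_jdp_j-p_jdq_j)$ of $\omega$. We write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Our signs are such that the flow of $h(\pi|z|^2)$ on $\C$ is $z\mapsto e(th')z$. The action of a trajectory $\gamma$ of $H$ is
$$\int_0^1H_t(\gamma(t))\,dt-\int\gamma^*\lambda=\int_0^1(H_t-ZH_t)(\gamma(t))\,dt,$$
where $Z$ is the Liouville vector field of $\lambda$. A \emph{chord} is a trajectory with $\gamma(0),\gamma(1)\in\R^N$. The Hamiltonian $(H\#G)_t=H_t+G_t\circ(\phi^t_H)^{-1}$ generates $\phi^t_H\phi^t_G$.

Fix vectors $v^1,\dots,v^k\in\Z^n$ such that none of the sets $I_j=\{i: v^i_j\text{ is odd}\}$, $1\leq j\leq n$, is empty. Let $\Gamma=(\Z_2)^k$ act on $\C^{n+k}=\{(z,w)\}$ as follows: the $i$-th generator multiplies each $z_j$ by $(-1)^{v^i_j}$, changes the sign of $w_i$, and fixes the other $w_{i'}$. Let $T(x,a)$ be the torus $\{m(z)=x,\ m(w)=a\}$. In Section \ref{construction} we prove the following theorem.

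\begin{theo}\label{theo_spec}
To each $\Gamma$-invariant $H\in C^\infty_c([0,1]\times\C^{n+k})$ one can assign a number $c(H)$ so that the following hold.
\begin{enumerate}
\item\label{spec} $c(H)$ depends only on $\phi^1_H$, and is the action of a chord of $H$.
\item\label{lip} $c(H)-c(G)\leq\int_0^1\max(H_t-G_t)\,dt$.
\item\label{tri} $c(H\#G)\geq c(H)+c(G)$.
\item\label{heavy} Let $a\in\R^k_{>0}$ and define $x\in\R^n_{>0}$ by
\begin{equation}\label{eq:tie}
x_j=\min_{i\in I_j}a_i .
\end{equation}
For each neighborhood $V$ of $T(x,a)$ there is a constant $C_V$ such that $c(F)\leq\sup_VF+C_V$ for all autonomous $\Gamma$-invariant $F\in C^\infty_c(\C^{n+k})$.
\end{enumerate}
\end{theo}

We will transfer Hamiltonians from $X$ to $\C^{n+k}$ by reversing a symplectic reduction. Reduction has been used to transfer rigidity by Abreu--Macarini \cite{AM} and Borman \cite{Bor}, and the coordinates $w_i$ play the role of the spurious facets of Wilson--Woodward \cite{WW}. The twisting map below is similar to that of \cite{EKP}. The plan of controlling the stabilizer of $L_0$ is Khanevsky's \cite{Kh}, and the idea of doing so by rescaling is Seyfaddini's \cite{Sey}.

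\subsection{Rigid points}

\begin{definition}
A point $x\in\Omega$ is \emph{rigid} if
$$\int_0^1\min H_t\,dt\leq f(x)\leq\int_0^1\max H_t\,dt$$
whenever $f\in C^\infty_c(\Omega)$ and $H\in C^\infty_c([0,1]\times X)$ satisfy $\phi^1_H(L_0)=\phi^1_f(L_0)$.
\end{definition}

The set $\mathcal R$ of rigid points is closed in $\Omega$, and
\begin{equation}\label{eq:bounds}
\osc_{\mathcal R}f\leq d(L_0,\phi^1_f(L_0))\leq\osc f .
\end{equation}

Let $\T^k=(\R/\Z)^k$ and $Y=\C^n\times\R^k\times\T^k$, with coordinates $(z,\nu,\theta)$ and the Liouville form $\lambda+\sum\nu_i\,d\theta_i$, which we again call $\lambda$. The substitution $w_i=\sqrt{\nu_i/\pi}\,e(\theta_i)$ identifies $Y_+=\{\nu_1,\dots,\nu_k>0\}$ with an open subset of $\C^{n+k}$. The action of $\Gamma$ extends to $Y$. The Lagrangian
$$\Lambda=\R^n\times\R^k\times\{0,\tfrac12\}^k$$
satisfies $\Lambda\cap Y_+=\R^{n+k}\cap Y_+$ and $\lambda|_\Lambda=0$.

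By a \emph{fold} we mean a finite composition $\Theta$ of time-one maps of $\Gamma$-invariant Hamiltonians on $Y$ which have complete flows and vanish on $\Lambda$. A fold commutes with $\Gamma$ and preserves $\Lambda$, and $\Theta^*\lambda-\lambda$ has a primitive vanishing on $\Lambda$. The identity is a fold.

\begin{prop}\label{criterion}
Let $a\in\R^k_{>0}$, and suppose that the point $x$ given by \eqref{eq:tie} lies in $\Omega$. Put
$$K=\{(z,\nu,\theta)\in Y:\ y=m(z)\in\overline\Omega,\ \ \nu_i=a_i+\langle v^i,x-y\rangle\text{ for all }i\}.$$
If there is a fold $\Theta$ which is the identity near $T(x,a)$ and maps $K$ into $Y_+$, then $x$ is rigid.
\end{prop}

\begin{proof}
Define a diffeomorphism $\tau(\zeta,\mu,\theta)=(z,\nu,\theta)$ of $Y$ by
$$z_j=e\Big(\sum_iv^i_j\theta_i\Big)\zeta_j,\qquad\nu_i=\mu_i-\langle v^i,m(\zeta)\rangle .$$
It preserves $\lambda$ and $\Lambda$, and it conjugates the half-translations of $\theta$ to the action of $\Gamma$. We have $K=\tau(\overline X\times\{\mu^0\}\times\T^k)$, where $\mu^0_i=a_i+\langle v^i,x\rangle$. Hence $\iota=\Theta\tau$ maps $\overline X\times\overline B\times\T^k$ into $Y_+$ for some ball $B$ centered at $\mu^0$.

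Fix smaller concentric open balls $B''\Subset B'\Subset B$, and a smooth function $\kappa:\R^k\to[0,1]$ supported in $B$ and equal to $1$ on $B'$. For $0<\eps<1$, choose a smooth function $\sigma:\R^k\to[\eps,1]$ which equals $1$ on $B''$ and equals $\eps$ outside a compact subset of $B'$. Given $H\in C^\infty_c([0,1]\times X)$, extended by zero to $\C^n$, put
$$H^\sharp_t(\zeta,\mu,\theta)=\kappa(\mu)\,\sigma(\mu)\,H_t\big(\zeta/\sqrt{\sigma(\mu)}\big).$$
As $X$ is star-shaped, $H^\sharp$ is compactly supported in $X\times B\times\T^k$. Thus $\widetilde H=H^\sharp\circ\iota^{-1}$ extends by zero to a $\Gamma$-invariant Hamiltonian on $\C^{n+k}$. The flow of $H^\sharp$ preserves $\mu$. For $\mu\in B'$, it moves $\zeta/\sqrt{\sigma(\mu)}$ by the flow of $H$.

Now suppose that $\phi^1_H(L_0)=\phi^1_f(L_0)$, and define $G$ by $H\#G=f$. Then $\phi^1_G$ preserves $\R^n$. Below, the constants in $O(\eps)$ may depend on $H$ and $f$. The Hamiltonians $H^\sharp\#G^\sharp$ and $f^\sharp$ agree for $\mu\in B'$, and both are $O(\eps)$ elsewhere. By Properties \eqref{lip} and \eqref{tri},
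\begin{equation}\label{eq:sum}
c(\widetilde H)+c(\widetilde G)\leq c(\widetilde f)+O(\eps).
\end{equation}

We claim that $c(\widetilde G)=O(\eps)$. A chord of $\widetilde G$ either is a constant chord of action zero, or is the image under $\iota$ of a trajectory of $G^\sharp$ which has endpoints on $\Lambda$ and the same action. The Liouville field of $Y$ is $\widehat Z=Z+\sum\mu_i\partial_{\mu_i}$, and
$$G^\sharp-\widehat ZG^\sharp=
\begin{cases}
(\sigma-\langle\mu,\nabla\sigma\rangle)\,(G-ZG)(\zeta/\sqrt\sigma)&\text{if }\mu\in B',\\[2pt]
\eps\,\big(\kappa\,(G-ZG)-\langle\mu,\nabla\kappa\rangle\,G\big)(\zeta/\sqrt\eps)&\text{if }\mu\notin B'.
\end{cases}$$
In the second case the action is $O(\eps)$. In the first case it is a multiple of the action $\mathcal A(\zeta_0)$ of the trajectory of $G$ starting at some $\zeta_0\in\R^n$. The function $\mathcal A$ has compact support, and $d\mathcal A=\lambda-(\phi^1_G)^*\lambda$ vanishes on $\R^n$. So $\mathcal A(\zeta_0)=0$, and the claim follows from Property \eqref{spec}.

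Since $c(0)=0$ and $0\leq\kappa\sigma\leq1$, Property \eqref{lip} gives $c(\widetilde H)\geq\int_0^1\min H_t\,dt$. Let $W$ be a neighborhood of $x$. There is a neighborhood $V$ of $T(x,a)$, independent of $\eps$, $f$ and $H$, on which $m(z)\in W$ and $\widetilde f=f(m(z))$. Apply Property \eqref{heavy} to $\widetilde f$, and let $\eps\to0$ in \eqref{eq:sum}. We obtain
\begin{equation}\label{eq:coarse}
\int_0^1\min H_t\,dt\leq\sup_Wf+C_V .
\end{equation}

The constant is removed by the usual iteration argument (compare \cite{PS26}). Write $\phi^1_f=\psi\chi$, where $\psi=\phi^1_H$ and $\chi=\phi^1_G$. Then
$$\phi^r_f(L_0)=\psi\,(\chi\psi\chi^{-1})\cdots(\chi^{r-1}\psi\chi^{1-r})\,(L_0)$$
for all integers $r\geq1$. Apply \eqref{eq:coarse} to $rf$ and to the concatenation of these $r$ conjugates of $H$. Dividing by $r$, letting $r\to\infty$, and shrinking $W$, we get $\int_0^1\min H_t\,dt\leq f(x)$. Finally $\phi^1_{-f}(L_0)=\chi^{-1}\psi^{-1}\chi(L_0)$, so the same inequality for $-f$ gives $f(x)\leq\int_0^1\max H_t\,dt$.
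\end{proof}

\subsection{Existence of rigid points}

\begin{prop}\label{existence}
Under each of the conditions of Theorem \ref{theo_main}, $\Omega$ contains a rigid point with positive coordinates.
\end{prop}

\begin{proof}[Proof in case \textup{(a)}]
Let $\Sigma=\{g=1\}$. For $x\in\Sigma$ and $v\in\Z^n\setminus2\Z^n$, put
$$h(v,x)=\max_{y\in\overline\Omega}\langle v,y-x\rangle\geq0,\qquad o(v,x)=\max\{x_j:v_j\text{ is odd}\}.$$
We first show that the open sets $U_v=\{x\in\Sigma: h(v,x)<o(v,x)\}$ cover $\Sigma$.

Let $x\in\Sigma$ and $J=\{j:x_j>0\}$. The convex body $\overline\Omega\cap\R^J$ has an outer normal $\alpha\in\R^J\setminus\{0\}$ at $x$. By Dirichlet's theorem, there are non-zero vectors $v'\in\Z^J$ arbitrarily close to the ray $\R_{>0}\alpha$. Dividing by a power of $2$ brings such a vector closer to the ray, so we may assume that $v'\notin2\Z^J$ and
$$\max_{y\in\overline\Omega\cap\R^J}\langle v',y-x\rangle<\min_{j\in J}x_j .$$
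Extend $v'$ to $v\in\Z^n$ by setting the remaining entries equal to $-2r$. As $r\to\infty$, the number $h(v,x)$ tends to the left-hand side, by compactness of $\overline\Omega$. So $x\in U_v$ for large $r$.

Choose finitely many closed sets $A_v\subset U_v$ which cover $\Sigma$, and let
$$C_i=\bigcup_{v:\ v_i\text{ odd}}\{x\in A_v:\ x_i=o(v,x)\}.$$
The sets $C_1,\dots,C_n$ are closed and cover $\Sigma$, and $x_i>0$ on $C_i$. Radial projection identifies $\Sigma$ with a simplex, and the face $\Sigma\cap\R^J$ is covered by the $C_i$ with $i\in J$. By the Knaster--Kuratowski--Mazurkiewicz lemma, the $C_i$ have a common point $x^*$. So for each $i$ there is $v^i\in\Z^n$ such that
$$v^i_i\text{ is odd},\qquad x^*_j\leq x^*_i\text{ whenever }v^i_j\text{ is odd},\qquad h(v^i,x^*)<x^*_i .$$
Take $k=n$ and $a=x=\rho x^*$, with $\rho<1$ close to $1$. The first two conditions give \eqref{eq:tie}, and the third gives $K\subset Y_+$. Proposition \ref{criterion} applies with $\Theta$ the identity.
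\end{proof}

In the other two cases $K$ need not lie in $Y_+$, and we must fold it. Write $y=m(z)$, and suppose that the function $\xi=z_je(\theta_i)$ is $\Gamma$-invariant. Replacing $(z_j,\nu_i)$ by $(\xi,\delta)$, where $\delta=\nu_i-y_j$, does not change the expression for $\lambda$. In the new coordinates, the flow of $-\im\xi$ translates $\xi$ in the real direction and fixes everything else. This Hamiltonian vanishes on $\Lambda$, and
\begin{equation}\label{eq:nu}
\nu_i=\delta+\pi|\xi|^2 .
\end{equation}
Thus a translation of $\xi$ leaves $\nu_i$ positive if $\delta>0$, and a sufficiently long translation makes $\nu_i$ positive on any given compact set.

\begin{proof}[Proof in case \textup{(b)}]
Let $\langle\alpha,\cdot\rangle$ have a strict local maximum on $\overline\Omega$ at $x^*$. For every $t>0$ there are linearly independent vectors $r^1,\dots,r^n\in2\Z^n$ within distance $C=2+\sqrt n$ of $t\alpha$. Indeed, we can choose them among a nearest point of $2\Z^n$ and its translates by twice the standard basis vectors $e_j$.

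Let $B_2$ be a closed ball centered at $x^*$ on which the maximum is strict, and whose radius is less than $\min_ix^*_i/(C+1)$. Let $B_1$ be the concentric open ball of half the radius. For $t$ large and $x=x^*$, we have for all $i$
\begin{equation}\label{eq:shell}
\langle r^i,x-y\rangle>0\ \text{ on }\overline\Omega\cap(B_2\setminus B_1),\qquad y_i+\langle r^i,x-y\rangle>0\ \text{ on }\overline\Omega\cap B_2 .
\end{equation}
Fix such a $t$. Then fix $x\in\Omega\cap B_1$ so close to $x^*$ that \eqref{eq:shell} still holds.

Take $k=n$, $v^i=r^i-e_i$ and $a=x$. Then $I_j=\{j\}$, so \eqref{eq:tie} holds. The functions $\xi_i=z_ie(\theta_i)$ are $\Gamma$-invariant, and we use the coordinates $(\xi_i,\delta_i,\theta_i)$ with $\delta_i=\nu_i-y_i$. On $K$ we have $\delta_i=\langle r^i,x-y\rangle$, so $\delta$ is an invertible affine function of $y$ there. We can therefore choose a smooth function $\beta(\delta)$ which, as a function of $y$, vanishes on $B_1$ and equals a large constant outside $B_2$.

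Let $\Theta$ be the time-one map of $-\beta(\delta)\sum_i\im\xi_i$. It preserves $\delta$, translates each $\xi_i$ by $\beta(\delta)$, and is the identity near $T(x,a)$. Points of $K$ over $B_1$ are fixed, and they lie in $Y_+$ by \eqref{eq:shell}. Points over $B_2\setminus B_1$ have all $\delta_i>0$, so their images lie in $Y_+$ by \eqref{eq:nu}. The other points are translated by the large constant, so their images lie in $Y_+$ too.
\end{proof}

\begin{proof}[Proof in case \textup{(c)}]
The Hessian of $g$ has the radial direction in its kernel. If it has a positive eigenvalue somewhere, the point of $\{g=1\}$ on that ray is locally exposed, and case (b) applies. So assume that $g$ is concave. Then $g$ is superadditive, and hence both of its partial derivatives are positive.

Let $g(b,b)=1$, and let $\alpha$ be the multiple of $\nabla g(b,b)$ with $\alpha_1+\alpha_2=1$. We may assume that $0<\alpha_1\leq\frac12$. The smallest odd integer $P$ with $P\alpha_1>1$ satisfies $P\geq3$ and $P\alpha_1<2$. Take $k=1$, $v^1=(1,P-2)$ and $x=(a,a)$. On $K$ we have $\nu=Pa-y_1-(P-2)y_2$. Put $\xi_j=z_je(\theta)$ and $\delta_j=\nu-y_j$.

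Suppose for a moment that $a=b$, and let $s>0$ be small. If $y\in\overline\Omega$ and $y_2=b+s$, then $y_1\leq b-s\alpha_2/\alpha_1+o(s)$. Hence
$$\delta_1\geq s(2-P\alpha_1)/\alpha_1+o(s)>0 .$$
Similarly, if $y_1=b+s$ then $\delta_2\geq s(P\alpha_1-1)/\alpha_2+o(s)>0$. We can therefore fix a small $s>0$, and then $a<b$ close to $b$, such that on $K$:
\begin{enumerate}
\item[(i)] $\nu>0$ if $y_1,y_2\leq b+4s$;
\item[(ii)] $\delta_1>0$ if $b+s\leq y_2\leq b+2s$;
\item[(iii)] $\delta_2>0$ if $b+3s\leq y_1\leq b+4s$.
\end{enumerate}

Let $\Theta_1$ be the time-one map of $-\beta_1(y_2)\im\xi_1$, where $\beta_1$ vanishes for $y_2\leq b+s$ and is a large constant for $y_2\geq b+2s$. It preserves $y_2$ and $\delta_1$, and translates $\xi_1$ by $\beta_1(y_2)$. Consider a point of $\Theta_1(K)$ with $y_1\leq b+4s$. As the constant is large, this point has $y_2<b+2s$. Either $y_2\leq b+s$ and the point belongs to $K$, or $\nu>y_1$ by (ii). In both cases $\nu>0$, and $\delta_2>0$ if $y_1\geq b+3s$.

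Now let $\Theta_2$ be the time-one map of $-\beta_2(y_1)\im\xi_2$, where $\beta_2$ vanishes for $y_1\leq b+3s$ and is a large constant, chosen after $\Theta_1$, for $y_1\geq b+4s$. By the previous paragraph and \eqref{eq:nu}, $\Theta_2\Theta_1(K)\subset Y_+$. Since $a<b$, the fold $\Theta_2\Theta_1$ is the identity near $T(x,a)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Let $x$ be the rigid point of Proposition \ref{existence}. For $\rho\geq1$, the point $\rho x$ is rigid for $\rho\Omega$, by rescaling. Since $\Omega\subset\rho\Omega$, it is rigid for $\Omega$ whenever it lies in $\Omega$. So $\Omega$ contains a compact segment of rigid points.

Choose affine coordinates $(s,y')$ on $\R^n$ in which this segment is $[0,1]\times\{0\}$. Let $\beta(y')$ be a bump function with small support, with values in $[0,1]$, and with $\beta(0)=1$. For $u\in C^\infty_c((0,1))$ define
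$$f_u=u(s)\beta(y')\in C^\infty_c(\Omega),\qquad\Psi(u)=\phi^1_{f_u}(L_0).$$
These Hamiltonians commute, and $\Ham(X)$ acts on $\L$ by isometries. Thus $d(\Psi(u),\Psi(u'))=d(L_0,\phi^1_{f_{u-u'}}(L_0))$. Both bounds in \eqref{eq:bounds} equal $\osc(u-u')$.

To construct $\Phi$, choose $\beta_0\in C^\infty_c((0,1))$ with $|\beta_0|\leq\frac12$ and $\beta_0=\pm\frac12$ on two intervals $J_\pm$. Choose a smooth map $\varphi:(0,1)\to[0,1]$ sending each $J_\pm$ onto $[0,1]$. Then $\osc(\beta_0\cdot(u\circ\varphi))=\Vert u\Vert_\infty$, and we set $\Phi(u)=\Psi(\beta_0\cdot(u\circ\varphi))$.

All the $f_u$ are supported in one compact subset of $X$. So for $\rho>1$ close to $1$, the corresponding Hamiltonians for $\rho X$ are supported in $\rho^{-1}X$. If $\rho^{-1}X\subset U\subset\rho X$, they give the same upper bound in $U$. The lower bound persists because $\Ham(U)\subset\Ham(\rho X)$.
\end{proof}

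\begin{proof}[Proof of Theorem \ref{theo_ball}]
Let $v^i$ be the indicator vector of the coordinates of the $i$-th factor, and let $x\in I$ have $a_i>A_i/(n_i+1)$ for all $i$. Then \eqref{eq:tie} holds, and $\nu_i\geq(n_i+1)a_i-A_i>0$ on $K$. So $x$ is rigid. Since $\mathcal R$ is closed, $I\subset\mathcal R$, and \eqref{eq:bounds} gives
$$d(L_0,\phi^t_f(L_0))\geq t\osc_If\qquad\text{for all }t>0 .$$

Next we show that, for $x\in\Omega\setminus I$, the fiber $m^{-1}(x)$ can be displaced from $L_0$ inside $X$. After a cutoff in the moduli of the other factors, it suffices to treat a single ball $B^{2n}(A)$. Suppose that $x_i<x_j$ for some $i,j$. Then $[z_i:z_j]$ ranges over a compact subset of an open hemisphere of $\C P^1$, and an element of $U(2)$ moves this subset off $\R P^1$. The generating quadratic Hamiltonian commutes with $|z|^2$, so it can be cut off inside the ball. Otherwise all $x_j$ equal some $a<A/(n+1)$. Then $A-(n-1)a>2a$, so there is room to move the disc $\{\pi|z_1|^2\leq a\}$ off the real axis while keeping $|z_2|,\dots,|z_n|$ fixed. This is a probe argument as in \cite{McD}.

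If $\psi$ displaces the support of a Hamiltonian $h$ from $L_0$, then $\phi^t_h$ fixes $\psi^{-1}(L_0)$. Hence $d(L_0,\phi^t_h(L_0))\leq2\Vert\psi\Vert$ for all $t$. By a partition of unity on $\Omega$, a function $f$ vanishing near $I$ is a finite sum of commuting Hamiltonians of this kind. By the triangle inequality, its orbit is bounded.

For general $f$, the closure of $f(I)$ is an interval $[s_-,s_+]$ containing $0$. Given $\eps>0$, choose a smooth function $\varphi:\R\to[s_--\eps,s_++\eps]$ which is the identity near $[s_-,s_+]$. Then $f-\varphi\circ f$ vanishes near $I$. Therefore $d(L_0,\phi^t_f(L_0))\leq t(\osc_If+2\eps)+C_\eps$, which completes the proof.
\end{proof}

\section{Construction of the spectral invariant}\label{construction}

The invariant $c$ is a $\Gamma$-equivariant version of Viterbo's spectral invariant, obtained from finite-dimensional approximations to the Borel construction. The use of $\Z_2$-symmetric generating functions goes back to Givental \cite{Giv}. Cohomology has coefficients in $\Z_2$ throughout.

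\subsection{Spectral invariants on cotangent bundles}

Let $M$ be a closed connected manifold, and let $H$ be a Hamiltonian on $T^*M$ with complete flow. The image of the zero section under $\phi^1_H$ has a generating function quadratic at infinity \cite{LS}. This is a function $S$ on a vector bundle $E\to M$ whose difference with a fiberwise non-degenerate quadratic form $Q$ has bounded fiber derivative. We normalize $S$ so that its value at a fiberwise critical point is the action of the corresponding trajectory.

Put $E^b=\{S\leq b\}$, and let $E^{-\infty}$ denote $E^b$ for $b\ll0$. Let $\mathfrak t\in H^*(E,E^{-\infty})$ be the Thom class of the negative bundle of $Q$, and set
$$\ell(S)=\inf\{b:\ \mathfrak t\text{ is non-zero in }H^*(E^b,E^{-\infty})\}.$$
By the uniqueness theorem of Viterbo and Th\'eret \cite{V92,The}, this number depends only on the Lagrangian and the action function on it. We also denote it by $\ell(H)$. It is the invariant $\ell_-$ of \cite[Section 2]{MVZ}, where the following facts can be found: $\ell(H)$ is the action of a trajectory with both endpoints on the zero section, and
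\begin{equation}\label{eq:ell}
\ell(H)-\ell(G)\leq\int_0^1\sup(H_t-G_t)\,dt,\qquad\ell(H\#G)\geq\ell(H)+\ell(G).
\end{equation}
These facts pass from compactly supported Hamiltonians to complete flows by cutting off outside a large compact set.

\subsection{Constructing $c$}

Put $N=n+k$. For $R>0$ and an integer $r\geq1$, consider the closed connected manifold
$$M_{R,r}=\big((\R/R\Z)^N\times(S^r)^k\big)/\Gamma .$$
Here $\Gamma$ acts on the torus by the same signs as on $\C^N$, and its $i$-th generator acts antipodally on the $i$-th sphere. The action is free.

We identify $\C^N$ with $T^*\R^N$, with base coordinate $q$ and canonical form $-p\,dq$. This form differs from $\lambda$ by the differential of a function vanishing on $\R^N$, so chords have the same action for both forms. Let $H$ be $\Gamma$-invariant and compactly supported. For large $R$ we can regard $H$ as a Hamiltonian on $T^*(\R/R\Z)^N$. Its pullback to the product with $T^*(S^r)^k$ descends to a Hamiltonian $\widehat H$ on $T^*M_{R,r}$ with complete flow. We define
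$$c(H)=\liminf_{R\to\infty}\ \liminf_{r\to\infty}\ \ell(\widehat H).$$

Each number $\ell(\widehat H)$ belongs to the set of actions of chords of $H$. This set is compact, so it also contains $c(H)$. The action function of $H$ is determined by $\phi^1_H$, because its differential is so determined and it has compact support. This proves Property \eqref{spec}. Properties \eqref{lip} and \eqref{tri} follow from \eqref{eq:ell}.

\subsection{A computation in the plane}\label{plane}

Fix $0<\eps<a$ and $D>0$. Choose $s\in\frac14+\frac12\Z$ with $s\eps\geq4D$, and let $B$ be large. Define a Hamiltonian $F=F(x)$ on $\C$, where $x=\pi|w|^2$, by the following conditions:
\begin{itemize}
\item $F(a)=F'(a)=0$, and $F''>0$ on $(a-\frac\eps4,a+\frac\eps4)$;
\item $F'=-s$ on $[0,a-\frac\eps4]$, and $F'=s$ on $[a+\frac\eps4,B]$;
\item $F'$ decreases from $s$ to $0$ on $[B,B+1]$, and vanishes beyond $B+1$.
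\end{itemize}
Then $F\geq0$ everywhere, and $F\geq D$ where $|x-a|\geq\eps/2$.

For large $R$, regard $F$ as a Hamiltonian on $T^*(\R/R\Z)$. For a large integer $l$, the map $\phi^{1/l}_F$ is $C^1$-close to the identity. It is therefore given by $(q,p)\mapsto(q',p')$, where $q'=q-\partial_2u(q',p)$ and $p'=p+\partial_1u(q',p)$, for an even function $u$ which equals $F/l$ at infinity. The usual broken-trajectory formula
$$S(q;\xi,\eta)=\sum_{i=1}^l\big(\xi_i\eta_i+u(q-\xi_{i+1}-\dots-\xi_l,\ \eta_i)\big)$$
defines a normalized generating function for the image of the zero section. It is even, and its quadratic part has index $l$. So it descends to a generating function $\widehat S$ on the bundle
$$E=(\R/R\Z\times\R^{2l}\times S^r)/\pm\ \longrightarrow\ (\R/R\Z\times S^r)/\pm .$$

\begin{lemma}\label{lemma_plane}
If $B$ is large, then $\ell(\widehat S)=0$ for all sufficiently large $R$ and $r$.
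\end{lemma}

\begin{proof}
The origin is a critical point of $S$ with value $F(0)$, and it gives a copy of $\R P^r$ in $E^{F(0)}$. Over this copy, the negative bundle is a sum of $l$ tautological line bundles. The class $\mathfrak t$ restricts to its Euler class, which is non-zero for $r\geq l$. Hence $\ell(\widehat S)\leq F(0)$.

The other chords start at the points $\pm\sqrt{x/\pi}$ with $F'(x)\in\frac12\Z$, and have action $F(x)-xF'(x)$. Those with $x\geq B$ have $F'(x)\leq s-\frac14$. Their action is at least
$$s(B-a-\eps)-(B+1)(s-\tfrac14),$$
which exceeds $F(0)$ when $B$ is large. There remains one pair of non-degenerate chords for each integer $j$ with $|j|<2s$, located at the solution $x_j$ of $F'(x_j)=j/2$ near $a$.

We now use the identification of the Morse index with the Maslov index \cite{V87}; see \cite{Tra} for a similar computation. If the linearized flow along a chord turns the real axis through a total angle $2\pi\alpha$, with $\alpha\notin\frac12\Z$, then the corresponding critical point of $S$ has index $l+\lceil-2\alpha\rceil$. (For a small Hamiltonian, this says that minima and maxima on the real axis have indices $l$ and $l+1$.) At the origin $\alpha=-s$, so the index exceeds $l$. At $x_j$ the linearized flow is a rotation composed with a positive shear, since $F''(x_j)>0$. So $\frac j2<\alpha<\frac j2+\frac14$, and the index is $l-j$.

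Thus, up to level $F(0)$, the function $\widehat S$ is Morse--Bott. Its critical manifolds there are a copy of $\R P^r$ of index greater than $l$, and copies of $S^r$ of indices $l-j$. The class $\mathfrak t$ has degree $l$, so a critical manifold at level $\ell(\widehat S)$ must contribute to cohomology in degree $l$. The $j$-th sphere contributes only in degrees $l-j$ and $l-j+r$. For $r>2s$ this forces $j=0$, and the critical value is $F(a)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo_spec}}

Only Property \eqref{heavy} remains. Lemma \ref{lemma_plane} will locate the $w$-coordinates of the torus. We then locate the $z$-coordinates by displacing all other fibers, as in the theory of stems of Entov and Polterovich \cite{EP06}.

\begin{lemma}\label{lemma_w}
Let $a\in\R^k_{>0}$, $0<\eps<\min_ia_i$ and $D>0$. There is a compactly supported function $H$ of $(m(z),m(w))$ with $-D\leq H\leq0$ and $c(H)\leq-D$, whose support lies in the set where $|\pi|w_i|^2-a_i|<\eps$ for all $i$.
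\end{lemma}

\begin{proof}
Let $F_i$ and $S_i$ be the functions of Section \ref{plane} for $a_i,\eps,D$. Choose a smooth radial function $h:\R^n\to[0,D]$ with $h(0)=0$ and $h(q)=D$ for $|q|\geq1$. Put
$$G(z)=D-(D-h(q))\,\beta(p),$$
where $\beta:\R^n\to[0,1]$ is radial, compactly supported, and equal to $1$ for $|p|\leq\max|dh|+1$. The image of the zero section under $\phi^1_G$ has the normalized generating function $h$.

For large $R$, the Hamiltonian $F=G(z)+\sum_iF_i(w_i)-D$ is defined on $T^*(\R/R\Z)^N$, is $\Gamma$-invariant, and has complete flow. It is at least $-D$. It is non-negative outside a compact subset of $\C^N$ on which $|\pi|w_i|^2-a_i|\leq\eps/2$ for all $i$. Choose $H$ with the required range and support, and equal to $-D$ on this compact set. Then $H\leq F$, so $\ell(\widehat H)\leq\ell(\widehat F)$.

A generating function for $\widehat F$ is induced by $h+\sum_iS_i-D$. The submanifold of $M_{R,r}$ on which the first $n$ coordinates vanish is a product of $k$ copies of $(\R/R\Z\times S^r)/\pm$. Over it, the generating function is $\sum_i\widehat S_i-D$. Let $R,r$ be large and $\eta>0$. By Lemma \ref{lemma_plane}, the set $\{\widehat S_i\leq\eta\}$ contains a relative cycle on which the Thom class is non-zero. The product of these cycles pairs non-trivially with $\mathfrak t$, and it lies below level $k\eta-D$. Hence $\ell(\widehat F)\leq-D$, and so $c(H)\leq-D$.
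\end{proof}

\begin{lemma}\label{lemma_displace}
Let $\zeta_0,\dots,\zeta_h$ be distinct coordinates of $\C^N$ whose product is $\Gamma$-invariant. For each $b>0$ there is a constant $C(b)$ such that $c(H)\geq-C(b)$ for all $\Gamma$-invariant $H$ compactly supported in
$$\{\pi|\zeta_0|^2\leq b,\ \ |\zeta_i|>|\zeta_0|\text{ for }1\leq i\leq h\}.$$
\end{lemma}

\begin{proof}
On the open set $U=\{|\zeta_i|>|\zeta_0|\text{ for }1\leq i\leq h\}$, use the functions
$$\xi=\zeta_0\prod_{i\geq1}\frac{\zeta_i}{|\zeta_i|},\qquad\delta_i=\pi|\zeta_i|^2-\pi|\zeta_0|^2,\qquad\frac{\arg\zeta_i}{2\pi},$$
together with the remaining coordinates. They identify $U$ symplectically with $\C\times(\R_{>0}\times\R/\Z)^h\times\C^{N-h-1}$. The function $\xi$ is $\Gamma$-invariant, and it is real on $\R^N\cap U$.

Choose $G_0\in C^\infty_c(\C)$ whose time-one map displaces the disc of area $b$ from $\R$, and let $C(b)=\osc G_0$. Put $G=G_0(\xi)\beta$, where $\beta$ is a function of the $\delta_i$ and of the moduli of the remaining coordinates. We take $\beta$ compactly supported, with values in $[0,1]$, and equal to $1$ near the support of $H$. Then $G$ is $\Gamma$-invariant, and $\psi=\phi^1_G$ displaces the support of $H$ from $\R^N$. So $c(H\circ\psi^{-1})=0$ by Property \eqref{spec}. Since $\phi^1_H=\psi^{-1}\phi^1_{H\circ\psi^{-1}}\psi$, Properties \eqref{spec}--\eqref{tri} give
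$$c(H)\geq c(-G)+c(G)\geq-\osc G\geq-C(b).\qedhere$$
\end{proof}

We can now prove Property \eqref{heavy}. The point $x$ in \eqref{eq:tie} depends continuously on $a$. After a small perturbation, which keeps the torus inside $V$, we may therefore assume that the $a_i$ are distinct. Write $y=m(z)$ and $\nu=m(w)$. Choose $0<\eps<\min_i a_i$ so small that $|a_i-a_{i'}|>3\eps$ for $i\neq i'$, and that $V$ contains the set
$$\{|y_j-x_j|\leq3\eps\text{ and }|\nu_i-a_i|\leq\eps\text{ for all }i,j\}.$$

Given $D>0$, take $H$ from Lemma \ref{lemma_w}. A partition of unity in the variable $y$ splits it into commuting terms
$$H=H_*+\sum_{j=1}^n(H_j^-+H_j^+).$$
Here $-D\leq H_*\leq0$ and $H_*$ is supported in $V$, while $H_j^-$ is supported in $\{y_j<x_j-2\eps\}$ and $H_j^+$ is supported in $\{y_j>x_j+2\eps\}$.

The monomial $z_j\prod_{i\in I_j}w_i$ is $\Gamma$-invariant. On the support of $H_j^-$, its factor $z_j$ has strictly smaller modulus than the other factors. On the support of $H_j^+$, the same is true of the factor $w_i$ with $a_i=x_j$. So Lemma \ref{lemma_displace} applies to each $H_j^\pm$, with $b=\max_ia_i+\eps$. By Property \eqref{tri},
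$$c(H_*)\leq c(H)-\sum_j\big(c(H_j^-)+c(H_j^+)\big)\leq-D+2nC(b).$$
The constant $C_V=2nC(b)$ does not depend on $D$.

Finally, let $F$ be autonomous and $\Gamma$-invariant, and take $D=\max F-\sup_VF$. If $D=0$, the desired bound follows from Property \eqref{lip}. Otherwise $F-H_*\leq\max F$ everywhere, and Property \eqref{lip} gives
$$c(F)\leq\max F+c(H_*)\leq\sup_VF+C_V .$$
This finishes the proof of Theorem \ref{theo_spec}.\qed

\end{document}
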